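\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\da}{\delta}
\newcommand{\Da}{\Delta}
\newcommand{\sa}{\sigma}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\eS}{{\EuScript S}}
\newcommand{\eA}{{\EuScript A}}
\newcommand{\eR}{{\EuScript R}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\vse}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}

\title{OSC is undecidable for planar self-similar sets with a unique intersection point.}
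\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-similar set whose pieces meet in only one point may or may not satisfy the open set condition. We prove that in the plane no algorithm can tell which is the case. The problem is $\Sigma^0_2$-complete, so it is strictly harder than the halting problem. This holds already for post-critically finite systems of rational homotheties in which only one translation varies. For post-critically finite systems on the line we give an explicit criterion and an algorithm, so the dimension two is sharp in this class.
\end{abstract}

\subsection{Introduction}

Let $W_1,W_2,\dots$ be the standard enumeration of the recursively enumerable sets. The main result of the paper is the following.

\begin{thm}\label{main}
For any $\da\in(0,1)$ there are contracting homotheties $S_1,\dots,S_m$ of $\rr^2$ with rational coefficients and a computable sequence of rational numbers $t_n$ such that the system $\eS_n=\{S_1+(t_n,0),S_2,\dots,S_m\}$, its attractor $K$ and its similarity dimension $s$ have the following properties.\\
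1. For every $n$, two of the pieces of $K$ meet in a single point and all other pairs of pieces are disjoint. The system is post-critically finite, $K$ is totally disconnected and $\dim_H K=s<\da$.\\
2. If $W_n$ is finite, then $\eS_n$ satisfies the open set condition (OSC), $H^s(K)>0$, and the Assouad dimension of $K$ is $s$.\\
3. If $W_n$ is infinite, then $\eS_n$ satisfies neither OSC nor the weak separation property (WSP), $H^s(K)=0$, and the Assouad dimension of $K$ is at least $1$.
\end{thm}

The set $\{n: W_n\mbox{ is finite}\}$ is $\Sigma^0_2$-complete \cite{Soare}. This gives the exact complexity of OSC.

\begin{cor}\label{compl}
For each $d\ge2$, the set of systems of contraction similarities of $\rr^d$ which have rational coefficients and satisfy OSC is $\Sigma^0_2$-complete.
\end{cor}

In particular, no family of finitely checkable sufficient conditions for OSC covers all the systems $\eS_n$ which satisfy it. No family of finitely checkable obstructions covers all those which do not. An oracle for the halting problem does not suffice to decide between the two cases. The same applies to WSP and to positivity of the Hausdorff measure.

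\medskip

It has long been asked whether OSC can be recognized from the geometry of the overlap; see \cite{BR,TKV}. The characterizations of Bandt and Graf \cite{BG} and of Schief \cite{Schief} involve pieces of all orders. Bandt and Rao \cite{BR} derived OSC from finiteness of the overlap for connected sets in the plane. Deng and Lau \cite{DL} derived it from post-critical finiteness when the linear parts are commensurable. In the other direction, Tetenov, Kamalutdinov and Vaulin \cite{TKV} found self-similar arcs in $\rr^3$ without OSC. Kamalutdinov and Tetenov \cite{KT} then found post-critically finite systems on the line which have a unique intersection point and do not satisfy OSC. In their example two pieces approach the common point from the same side, with incommensurable ratios.

Our second result says that on the line this is the only obstruction. Here $x_\ba$ and $r_\ba$ are the fixed point and the contraction ratio of the map $S_\ba$.

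\begin{thm}\label{line}
Let $\eS$ be a post-critically finite system of at least two similarities of $\rr$, and let $J$ be the convex hull of its attractor. Then $\eS$ fails OSC if and only if there are multiindices $\bi,\bj,\ba,\bb$ such that\\
1. $i_1\ne j_1$, the maps $S_\ba,S_\bb$ preserve orientation, and $S_\bi(x_\ba)=S_\bj(x_\bb)$;\\
2. $\log r_\ba/\log r_\bb\notin\mathbb Q$, and the intervals $S_\bi(J)$, $S_\bj(J)$ have common interior points.\\
There is an algorithm which decides OSC for every such system with rational coefficients.
\end{thm}

We do not know whether OSC is decidable for rational systems on the line which are not post-critically finite.

Algorithms which test OSC are known under arithmetic assumptions on the maps \cite{LGWX,BM}. The closest negative results known to us concern self-affine sets. Dube \cite{Dube} proved that it is undecidable whether an affine system is totally disconnected. Jolivet and Kari \cite{JK} proved that it is undecidable whether a graph-directed self-affine set has interior points. Both papers encode the Post correspondence problem by using different contraction rates along the two axes, which similarities do not allow. Mortality of $2\times2$ integer matrices was recently shown to be undecidable \cite{QSDL}. That problem concerns exact identities between products, while our systems $\eS_n$ all generate free semigroups.

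The proof of Theorem \ref{main} starts from the intersection point of \cite{KT}. Near this point the two pieces are compared at a dense set of relative scales $\rho$. We arrange that they can meet again only where a vector $X$ produced by a finite automaton equals $\rho Y$, with $Y$ essentially of the form $(B^{-\ell},1)$. The base $B$ digits of the first coordinate of $X$ then repeat those of the second coordinate with delay $\ell$. So the automaton reads what it wrote $\ell$ steps before, and it can simulate a Turing machine. At the end of a computation two small pieces are almost superimposed, with an offset computed by the machine. The machine chooses this offset in general position, so that the pieces never touch. OSC fails exactly when it produces arbitrarily small offsets.

The passage from automata to iterated function systems goes back to \cite{Dube,JK}. Ratios of powers of two independent bases were used to encode finite data by Hieronymi and Schulz \cite{HS}. Our choice of the offsets is an effective counterpart of the general position argument in \cite{KT}.

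\subsection{Some preliminaries.}

Let $\eS=\{S_i:i\in I\}$ be a finite system of contraction similarities of $\rr^d$ with ratios $r_i$. Its {\em attractor} is the nonempty compact set $K=\bigcup S_i(K)$, and the sets $K_i=S_i(K)$ are its {\em pieces}. The {\em similarity dimension} $s$ is defined by $\sum r_i^s=1$. For a multiindex $\bi=i_1\dots i_n$ we write $S_\bi=S_{i_1}\cdots S_{i_n}$ and $K_\bi=S_\bi(K)$. Multiindices are nonempty unless otherwise stated. A sequence $\omega\in I^\infty$ is an {\em address} of the point $\bigcap_n K_{\omega_1\dots\omega_n}$.

The system is {\em post-critically finite} if the addresses of the points of $\bigcup_{i\ne j}K_i\cap K_j$, together with all their shifts, form a finite set. All these addresses are then eventually periodic. The system satisfies {\em OSC} if there is a nonempty open set $O$ whose images $S_i(O)$ are pairwise disjoint subsets of $O$. It has {\em WSP} \cite{Zer} if $\Id$ is not a limit of maps $S_\bi^{-1}S_\bj\ne\Id$.

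\begin{thm}[\cite{BG,Schief}]\label{bgs}
The following are equivalent: OSC holds; $H^s(K)>0$; $\Id$ is not in the closure of $\{S_\bi^{-1}S_\bj: i_1\ne j_1\}$.
\end{thm}

Let $\fy_1,\fy_2,\dots$ be a standard enumeration of the partial recursive functions from $\mathbb N=\{1,2,\dots\}$ to finite words of nonnegative integers. We use Kleene's recursion theorem in the following form \cite{Soare}: for every partial recursive function $\psi(n,\nu,j)$ with such values there is a total recursive function $\nu(n)$ such that $\fy_{\nu(n)}(j)=\psi(n,\nu(n),j)$ for all $n,j$.

In $\rr^2$ we use the maximum norm. The symbol $[\,\cdot\,]$ is $1$ if the statement in brackets is true and $0$ otherwise.

\subsection{The construction.}\label{constr}

{\bf Automata and runs.} An {\em automaton with bound $b\ge4$} is a finite directed graph with an initial vertex and a different final vertex. Each edge $e$ has a label $(\al_e,\be_e)\in\mathbb Z^2$, where $|\al_e|\le b$ and $0\le\be_e\le b$. We say that the edge {\em reads} $\al_e$ and {\em writes} $\be_e$. Edges leaving the same vertex have different labels, and no edge leaves the final vertex. The initial vertex has a loop labelled $(0,0)$, an outgoing edge $e_*$ labelled $(1,3)$, and no other incident edges.

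Fix an {\em input} $\nu\in\mathbb N$ and {\em delays} $\ell,\ell'\in\mathbb N\cup\{\infty\}$, where $\ell<\ell'$ or $\ell=\ell'=\infty$. Consider a finite or infinite path $e_1e_2\dots$ from the initial vertex, with labels $(\al_i,\be_i)$. Put $\be_0=1$. Put $\be_i=0$ for $-\infty\le i<0$ and for $i$ beyond the end of the path. Let
\begin{equation}\label{gamma}
\ga_i=\be_{i-\ell}-\be_{i-\ell'}+4\,[i=\ell+\nu].
\end{equation}
The path is a {\em run} if $\al_i=\ga_i$ for each of its edges $e_i$. A run is {\em accepting} if it ends at the final vertex. Since $\ga_i=0$ for $i<\ell$ and $\ga_\ell=1$, a run follows the initial loop before time $\ell$ and takes the edge $e_*$ at time $\ell$.

\medskip

{\bf The system.} Let $\eA$ be an automaton with bound $b$, and call its final vertex $w_2$. We enlarge $\eA$ by the vertices $p,q,h,o,w_0,w_1$ and by the following edges:
\begin{center}
\begin{tabular}{c|c|c}
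name & edge & label\\ \hline
$G,\ G'$ & $h\to p,\quad h\to q$ & $(0,0)$\\
$P,\ Q$ & $p\to p,\quad q\to q$ & $(0,0)$\\
$E,\ F$ & $p\to$ initial vertex,\quad $q\to w_0$ & $(0,1)$\\
 & a loop at each of $w_0,w_1,w_2$ & $(0,0)$\\
 & $w_0\to w_1$ & $(1,0)$\\
 & $w_1\to w_2$ & $(-1,0)$
\end{tabular}
\end{center}
The vertex $o$ is isolated. Let $m$ be the total number of edges. Identify the vertices with the numbers $1,\dots,\kappa$ so that $p=1$ and $q=\kappa$, and put
$$L=10b,\qquad z_v=(2^vL,0),\qquad D=2^{\kappa+1}L,\qquad\Omega=[-D,D]^2 .$$
Let $B$ be a power of $10$ such that $B\ge1000D^2$ and $m(2/B)^\da<1$. Put $r_G=r_P=2/B$, and $r_e=1/B$ for all other edges. To each edge $e:v\to v'$ we assign the homothety
\begin{equation}\label{maps}
S_e(x)=z_v+(\al_e,\be_e)+r_e(x-z_{v'})-[e=e_*]\,(4B^{-\nu},0).
\end{equation}
Let $\eS(\nu)$ be the system of these $m$ maps. It is an ordinary system of similarities: the maps may be composed in any order, whether or not the edges form a path. Only the translation part of $S_{e_*}$ depends on $\nu$, and the similarity dimension is less than $\da$.

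The set $S_e(\Omega)$ lies within $1/10$ of the integer point $z_v+(\al_e,\be_e)$, and it is contained in $\Omega$. These integer points are distinct, except for those of $G$ and $G'$. Hence the sets $S_e(\Omega)$ are pairwise disjoint, except for $S_G(\Omega)$ and $S_{G'}(\Omega)$. The points $z_p,z_q$ are fixed by $S_P,S_Q$, so
$$z_h=S_G(z_p)=S_{G'}(z_q)\in K_G\cap K_{G'}.$$

For $0\le\eta\le1/10$ let $V_\eta=\{x:|x-z_o|\le\eta\}$. Let $Z_\eta$ be the closure of the union of $V_\eta$ and all the sets $S_\bi(V_\eta)$. Then
$$K\subset Z_\eta\subset\Omega,\qquad Z_\eta=V_\eta\cup\bigcup_eS_e(Z_\eta),$$
and $Z_\eta$ lies within $\eta$ of $Z_0$.

\medskip

{\bf Matched paths.} For integers $\mu,\mu'\ge0$ and points $x,x'\in\rr^2$ we have
\begin{equation}\label{rho}
S_GS_P^\mu(x)=S_{G'}S_Q^{\mu'}(x')\iff x-z_p=\rho\,(x'-z_q),\quad\mbox{where }\rho=2^{-\mu-1}B^{\mu-\mu'}.
\end{equation}
Let $\eR$ be the set of all these numbers $\rho$. It is dense in $(0,\infty)$, because $\log(B/2)/\log B$ is irrational. It does not contain $1$, and each of its elements has a terminating expansion in base $B$.

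Let $f_1\dots f_N$, $N\ge0$, be a path from $w_0$ to a vertex $w$. Let $\ell$ and $\ell'$ be the times at which it takes the edges labelled $(1,0)$ and $(-1,0)$, with the value $\infty$ if it does not take the edge. Let $e_1\dots e_N$ be a run with input $\nu$ and these delays, ending at a vertex $v$. We call such paths {\em matched}. For them we put $\lambda=B^{-N-1}$ and, with $B^{-\infty}=0$,
$$\bar\al=\sum_{i=1}^N\al_iB^{-i}-4B^{-\ell-\nu},\qquad\bar\be=\sum_{i=0}^N\be_iB^{-i},\qquad\sa=B^{-\ell}-B^{-\ell'}.$$
Along a path the points $z_v$ in (\ref{maps}) cancel, so
\begin{equation}\label{XY}
\begin{aligned}
S_ES_{e_1}\cdots S_{e_N}(y)-z_p&=(\bar\al,\bar\be)+\lambda(y-z_v),\\
S_FS_{f_1}\cdots S_{f_N}(y')-z_q&=(\sa,1)+\lambda(y'-z_w).
\end{aligned}
\end{equation}
By (\ref{gamma}), $\sa\bar\be+4B^{-\ell-\nu}=\sum_{i\ge1}\ga_iB^{-i}$. Since $\al_i=\ga_i$ for $i\le N$, we get
\begin{equation}\label{tau}
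\tau:=\frac{\sa\bar\be-\bar\al}{\lambda}=\sum_{i>N}\ga_iB^{N+1-i}.
\end{equation}
The first $\ell-1$ labels of a run are zero, so
\begin{equation}\label{small}
|\bar\al|\le2bB^{-\ell},\qquad|\bar\be-1|\le2bB^{-\ell},\qquad|\sa|\le B^{-\ell}.
\end{equation}

\begin{lem}\label{near}
Suppose that two matched paths both end at $w_2$, and let $z=z_{w_2}$. Then the map $y\mapsto z+(\tau,0)+\bar\be(y-z)$ is a limit of maps $S_\bi^{-1}S_\bj\ne\Id$ with $i_1\ne j_1$.
\end{lem}

\pf Take $\bi=GP^\mu Ee_1\dots e_N$ and $\bj=G'Q^{\mu'}Ff_1\dots f_N$. By (\ref{rho}) and (\ref{XY}),
$$S_\bi^{-1}S_\bj(y)=z+\lambda^{-1}(\rho\sa-\bar\al,\ \rho-\bar\be)+\rho(y-z).$$
This map is not the identity, since $\rho\ne1$. Now let $\rho\in\eR$ tend to $\bar\be$. \vse

\subsection{Simulation of a Turing machine.}

We need an automaton which computes $\fy_\nu(j)$ and leaves the result among its last written digits. It must be able to write many different digits while reading only a few. The second delay in (\ref{gamma}) serves this purpose.

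\begin{lem}\label{sim}
There are an integer $k\ge4$ and automata $\eA_A$, $A\in\mathbb N$, with bounds $b=k(A+1)$, which have the following properties.\\
{\bf (a)} The set of vertices does not depend on $A$. Neither does the set of triples $(v,\al_e,v')$, where $e:v\to v'$ runs over the edges.\\
{\bf (b)} In an infinite run either $\ell=\infty$, or infinitely many $\be_i$ are nonzero.\\
{\bf (c)} An accepting run of length $N$ with input $\nu$ has $\nu<\ell$ and $\ell'=2\ell\le N$. Moreover, there is $j\in\mathbb N$ with $2j<\ell$ such that $\fy_\nu(j)$ is a word $a_1\dots a_{2j}$ and the last $2\ell$ written digits are
$$\underbrace{ka_1,\dots,ka_{2j},0,\dots,0,c}_{\ell},\ \underbrace{0,\dots,0}_{\ell},\qquad c\in\{1,3\}.$$
We then say that the run has number $j$.\\
{\bf (d)} If $\fy_\nu(j)$ is a word of length $2j$ with digits at most $A$, then there is an accepting run with input $\nu$ and number $j$.
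\end{lem}

\pf {\em The machine.} Fix a deterministic Turing machine $M$ with one tape, with cells $1,2,\dots$, which works as follows. Its input $(\nu,j)$ is given by a first mark in the cell $\nu$ and a second mark in the cell $j$. It computes $\fy_\nu(j)$, and it runs forever unless the value is a word $a_1\dots a_{2j}$ of length $2j$. In that case it visits the cells $i=1,\dots,2j$, spends exactly $a_i$ steps at the cell $i$ in a special state called {\em tick}, and then halts. It is in this state at no other time.

A configuration confined to the first $\ell-1$ cells is a word of length $\ell-1$ over a finite alphabet $\Sigma$, where the letter under the head also carries the state. A letter is {\em ticking} if it carries the state tick. Our automaton will write a sequence of {\em rows} $R_0,R_1,\dots$ of length $\ell-1$, each followed by a separator $\#$. The row $R_0$ is blank and $R_1$ is an initial configuration. A non-halting configuration is followed by its successor, and a halting one is followed by a blank row. These conditions can be checked by a deterministic finite automaton which reads two consecutive rows in parallel. If the head tries to leave the row, then no next row is allowed.

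\smallskip

{\em The codes.} We encode letters by numbers $2^i-1$, $i\ge0$. The blank letter has the code $0$, and $\#$ has the two codes $1$ and $3$. Every other letter of $\Sigma$ gets two codes of its own. Let $k$ be greater than twice the largest code. A letter is written as a digit
$$\be_i=c_i+kx_i,\qquad 0\le x_i\le A,$$
where $c_i$ is one of its codes. We shall enforce the rule
\begin{equation}\label{rule}
c_i\ne c_{i-\ell}\quad\mbox{unless}\quad c_i=c_{i-\ell}=0.
\end{equation}
Nonzero differences of codes are pairwise distinct, and their absolute values are less than $k/2$. Therefore, under (\ref{rule}), the number $\be_i-\be_{i-\ell}$ determines both $c_i$ and $x_i-x_{i-\ell}$.

\smallskip

{\em The automaton.} It works in rounds, and it has no edges other than those described below.

Round $0$ consists of the initial loop and the edge $e_*$. In a run it ends at time $\ell$ and writes $R_0\#$, with all $x_i=0$.

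In round $1$ the automaton may read any number of $0$'s and exactly one $4$, and then it must read $2$, which ends the round. It writes an initial configuration of $M$ with the first mark at the place where $4$ was read, and with the second mark anywhere. On reading $2$ it writes $\#$ with the code $1$.

Let us see what this means for a run. If $\ell'<2\ell$, then $\ga_{\ell'}\in\{-1,3\}$, and the run cannot reach time $\ell'$. If $\ell'\ge2\ell$, then $\ga_i=4[i=\ell+\nu]$ for $\ell<i<2\ell$, and
$$\ga_{2\ell}=3-[\ell'=2\ell]+4[\nu=\ell].$$
So the round can be completed only at time $2\ell$, and only if $\ell'=2\ell$ and $\nu<\ell$. The row $R_1$ then represents an input $(\nu,j)$. From this time on, $\ga_i=\be_{i-\ell}-\be_{i-2\ell}$.

In each later round the automaton decodes $c_{i-\ell}$ and $x_{i-\ell}-x_{i-2\ell}$ from the number $\al_i$. It requires that
\begin{equation}\label{incr}
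x_{i-\ell}-x_{i-2\ell}=[\,\mbox{the letter with the code } c_{i-\ell}\mbox{ is ticking}\,].
\end{equation}
In this way it reads the preceding row. At the same time it writes the next row, obeying (\ref{rule}) and checking that the two rows may follow each other. On reading $\#$ it completes this check, writes $\#$ and ends the round. In round $1$ and in these rounds every value $x_i\in\{0,\dots,A\}$ is allowed, and the next vertex depends only on the current vertex, $\al_i$ and $c_i$.

After the blank row which follows a halting configuration there is one last round. In it the automaton still checks (\ref{incr}), but it writes only $\be_i=0$. On reading $\#$ it passes to the final vertex.

This description uses a finite memory which does not depend on $A$, and all read values satisfy $|\al_i|<3k/2$. So we have an automaton with bound $k(A+1)$, and (a) holds.

\smallskip

{\em The runs.} By induction, in a run with $\ell<\infty$ round $t$ occupies the times $t\ell+1,\dots,(t+1)\ell$, and all rows are decoded correctly. An infinite run with $\ell<\infty$ writes a code of $\#$ in every round, which gives (b).

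An accepting run writes a complete halting computation of $M$ on some input $(\nu,j)$. So $\fy_\nu(j)=a_1\dots a_{2j}$ is defined, and $2j<\ell$ because the head visits the cell $2j$. By (\ref{incr}), the value of $x$ at a given place in a row is the number of ticks made at that place so far. This has been checked for all rows, including the last blank one. That row is therefore written as $ka_1,\dots,ka_{2j},0,\dots,0$, followed by a code of $\#$. This gives (c).

For (d), take $\ell$ so large that the computation on $(\nu,j)$ fits into $\ell-1$ cells, take $\ell'=2\ell$, and let the numbers $x_i$ count the ticks. \vse

We now fix the system. Enlarge $\eA_A$ as in Section \ref{constr}, and let $H-1$ be the number of triples $(v,\al_e,v')$ in the enlarged graph. By (a), $H$ does not depend on $A$. We put
$$A=H^8,\qquad\eA=\eA_A.$$
From now on $k,A,b,D,B$ are fixed constants. For a word $a=a_1\dots a_{2j}$ define the {\em offset}
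$$\ep(a)=k\sum_{i=1}^{2j}a_iB^{1-i}.$$
Suppose that a matched pair contains an accepting run with number $j$. By (c) both paths end at $w_2$, and (\ref{tau}) becomes
\begin{equation}\label{offset}
\tau=-\ep(\fy_\nu(j))-cB^{1-\ell},\qquad c\in\{1,3\},\quad\ell>2j.
\end{equation}

\subsection{Common points of the pieces follow runs.}

\begin{lem}\label{sound}
Let $0\le\eta\le1/10$ and $Z=Z_\eta$. Suppose that $S_G(Z)\cap S_{G'}(Z)$ contains a point other than $z_h$. Then there are $j\in\mathbb N$ and $y,y'\in Z$ such that $\fy_\nu(j)$ is a word of length $2j$ and the first coordinates of $y,y'$ satisfy
$$\bigl|\,y'_1-y_1-\ep(\fy_\nu(j))\,\bigr|\le\tfrac12B^{1-2j}.$$
\end{lem}

\pf The sets $S_GS_P^\mu(Z)$ and $S_{G'}S_Q^{\mu'}(Z)$ shrink to $z_h$. So the given point can be written as $S_GS_P^\mu(x)=S_{G'}S_Q^{\mu'}(x')$ with $x\in Z\setminus S_P(Z)$ and $x'\in Z\setminus S_Q(Z)$. Put $X=x-z_p$ and $Y=x'-z_q$. By (\ref{rho}), $X=\rho Y$ for some $\rho\in\eR$.

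\smallskip

{\em The first step.} If $x\in S_E(Z)$, then $|X_1|<X_2$. Otherwise $x$ is within $b+1$ of a point $z_v$ with $v\ne p$, and then $X_1>|X_2|$, because $z_p$ is the leftmost of these points. Likewise $|Y_1|<Y_2$ if $x'\in S_F(Z)$, and $-Y_1>|Y_2|$ otherwise. The three cones which occur here are disjoint. Hence $x\in S_E(Z)$ and $x'\in S_F(Z)$.

\smallskip

{\em The basic estimate.} Suppose that
$$x=S_ES_{e_1}\cdots S_{e_N}(y),\qquad x'=S_FS_{f_1}\cdots S_{f_N}(y'),\qquad y,y'\in Z,$$
for matched paths ending at $v$ and $w$. We have just proved this for $N=0$. Put $\xi=y-z_v$ and $\xi'=y'-z_w$, so that $|\xi|,|\xi'|\le2D$. Substituting (\ref{XY}) into $X_1Y_2=X_2Y_1$, we get
$$\xi_1-\xi'_1-\tau=(\bar\be-1)\xi'_1-\bar\al\xi'_2+\sa\xi_2-\lambda(\xi_1\xi'_2-\xi_2\xi'_1).$$
By (\ref{small}) it follows that
\begin{equation}\label{basic}
|\xi_1-\xi'_1-\tau|\le(8bD+2D)B^{-\ell}+8D^2B^{-N-1}\le10D^2B^{-\min(\ell,N+1)}.
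\end{equation}
The right side is at most $1/100$. Also $|\ga_i|\le b+4$, so (\ref{tau}) gives $|\tau-\ga_{N+1}|\le1/100$. Thus
\begin{equation}\label{digit}
|\xi_1-\xi'_1-\ga_{N+1}|\le1/50.
\end{equation}

{\em The induction step.} Suppose that $v$ is not the final vertex. Then $v\ne w$. The point $y$ belongs either to $V_\eta$ or to a set $S_e(Z)$. Let $v'=o$ in the first case, and let $v'$ be the origin of $e$ in the second. Then $|y-z_{v'}|\le b+1$. Define $w'$ in the same way for $y'$. By (\ref{digit}),
$$L\,\bigl|(2^{v'}-2^v)-(2^{w'}-2^w)\bigr|\le2(b+1)+b+5<L.$$
So $2^{v'}+2^w=2^v+2^{w'}$. A sum of two powers of $2$ determines its terms up to order, and $v\ne w$. Therefore $v'=v$ and $w'=w$.

Thus $y\in S_e(Z)$ and $y'\in S_f(Z)$, where $e$ leaves $v$ and $f$ leaves $w$. We have $|\xi_1-\al_e|\le1/10$ and $|\xi'_1-\al_f|\le1/10$. Since the labels are integers, (\ref{digit}) gives
$$\al_e=\ga_{N+1}+\al_f.$$
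Append $e$ and $f$ to the two paths. If $\al_f=0$, the delays do not change. If $\al_f=\pm1$, one of the delays changes from $\infty$ to $N+1$. This leaves $\ga_1,\dots,\ga_N$ unchanged and adds $\al_f$ to $\ga_{N+1}$. In both cases the extended paths are matched.

\smallskip

{\em The process stops.} Otherwise we obtain an infinite run. Letting $N\to\infty$ in (\ref{XY}), we get $Y_2=1$ and
$$\rho=X_2=1+\sum_{i\ge1}\be_iB^{-i},\qquad0\le\be_i\le b<B-1.$$
By Lemma \ref{sim}(b), either $\rho=1$ or $\rho$ has no terminating expansion in base $B$. Both are impossible for $\rho\in\eR$.

So we arrive at an accepting run, with some number $j$. Then $v=w=w_2$, hence $\xi_1-\xi'_1=y_1-y'_1$, and $2j<\ell\le N$. By (\ref{offset}) and (\ref{basic}),
$$\bigl|\,y'_1-y_1-\ep(\fy_\nu(j))\,\bigr|\le3B^{1-\ell}+10D^2B^{-\ell}\le4B^{-2j}\le\tfrac12B^{1-2j}.$$
\vse

\subsection{Offsets in general position.}

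For the system $\eS(\nu)$ put $\Da_\nu=\{y'_1-y_1:\ y,y'\in Z_0\}$.

\begin{lem}\label{genpos}
There is a total recursive function which assigns to $\nu,j\in\mathbb N$ a word $a(\nu,j)=a_1\dots a_{2j}$ with digits in $\{0,\dots,A\}$ such that $a_1=\dots=a_j=0$ and
$${\rm dist}\bigl(\ep(a(\nu,j)),\Da_\nu\bigr)>B^{1-2j}.$$
\end{lem}

\pf For a fixed $\nu$, the action of $S_e$ on the first coordinate depends only on the triple $(v,\al_e,v')$. Add to these maps of the line the constant map whose value is the first coordinate of $z_o$. We obtain at most $H$ affine maps of $[-D,D]$ into itself, with ratios at most $2/B$. The projection of $Z_0$ to the first axis is the union of its images under these maps. So it is covered by the images of $[-D,D]$ under their compositions of length $4j$.

Consequently $\Da_\nu$ is covered by at most $H^{8j}$ closed intervals of length at most $4D(2/B)^{4j}\le B^{1-2j}$. Their endpoints are rational and can be computed from $\nu$ and $j$. Enlarge each interval by $B^{1-2j}$ on both sides. The new intervals have length at most $3B^{1-2j}$.

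There are $(A+1)^j>H^{8j}$ words of the required form. Their offsets are distinct multiples of $kB^{1-2j}$, and $k\ge4$. So each enlarged interval contains at most one offset, and some offset lies in none of them. Let $a(\nu,j)$ be the lexicographically first word with this property. \vse

\subsection{OSC holds exactly when $W_n$ is finite.}\label{osc}

Define a partial recursive function by
$$\psi(n,\nu,j)=\begin{cases}a(\nu,j)&\mbox{if $W_n$ has at least $j$ elements,}\\ \mbox{undefined}&\mbox{otherwise.}\end{cases}$$
Let $\nu(n)$ be given by the recursion theorem, and put $\eS_n=\eS(\nu(n))$. This is a family of the form stated in Theorem \ref{main}: the map $S_1$ is $S_{e_*}$ without the last term of (\ref{maps}), and $t_n=-4B^{-\nu(n)}$.

Fix $n$ and write $\nu=\nu(n)$. Then $\fy_\nu(j)$ is defined if and only if $j\le\#W_n$, and in that case it equals $a(\nu,j)$.

\begin{lem}\label{onept}
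For every $n$ we have $K_G\cap K_{G'}=\{z_h\}$, and $\eS_n$ is post-critically finite.
\end{lem}

\pf Suppose that there is another common point. Then Lemma \ref{sound} with $\eta=0$ gives a point of $\Da_\nu$ within $\frac12B^{1-2j}$ of $\ep(a(\nu,j))$. This contradicts Lemma \ref{genpos}.

The point $z_p$ lies only in the piece $K_P$, and $z_q$ lies only in $K_Q$. So the only addresses of $z_h$ are $GP^\infty$ and $G'Q^\infty$. \vse

\begin{lem}\label{fin}
If $W_n$ is finite, then $\eS_n$ satisfies OSC.
\end{lem}

\pf Put $\eta=B^{-2\#W_n-1}$. Suppose that $S_G(Z_\eta)$ and $S_{G'}(Z_\eta)$ have a common point other than $z_h$. Take $j,y,y'$ from Lemma \ref{sound}. Then $j\le\#W_n$, and $y'_1-y_1$ is within $2\eta\le\frac12B^{1-2j}$ of $\Da_\nu$. So ${\rm dist}(\ep(a(\nu,j)),\Da_\nu)\le B^{1-2j}$, which contradicts Lemma \ref{genpos}.

Let $O$ be the union of the interior of $V_\eta$ and all its images under the maps $S_\bi$. Then $O$ is open and $S_e(O)\subset O\subset Z_\eta$ for all $e$. Any two of the sets $S_e(O)$ have at most one common point. Being open, they are disjoint. \vse

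\begin{lem}\label{inf}
If $W_n$ is infinite, then $\eS_n$ satisfies neither WSP nor OSC.
\end{lem}

\pf By Lemma \ref{sim}(d), for every $j$ there is an accepting run with input $\nu$ and number $j$. Its delays satisfy $\ell'=2\ell\le N$, so it is matched with a path from $w_0$ to $w_2$. Since $\ell>2j$ and the first $j$ digits of $a(\nu,j)$ vanish, (\ref{small}) and (\ref{offset}) give
$$|\bar\be-1|\le2bB^{-2j},\qquad|\tau|\le2bB^{-j}+3B^{-2j}.$$
Hence the maps of Lemma \ref{near} tend to $\Id$ as $j\to\infty$. So $\Id$ is a limit of maps $S_\bi^{-1}S_\bj\ne\Id$ with $i_1\ne j_1$. Thus WSP fails, and OSC fails by Theorem \ref{bgs}. \vse

\subsection{Dimension calculation.}

\begin{lem}\label{dim}
For every $n$ the attractor of $\eS_n$ has Hausdorff dimension $s$.
\end{lem}

\pf The inequality $\dim_HK\le s$ holds for every system. For $N\in\mathbb N$ consider the maps $S_\bi S_E$, where $\bi$ has length $N$. By Lemma \ref{onept}, two distinct addresses of one point have the form $\bj GP^\infty$ and $\bj G'Q^\infty$, with $\bj$ possibly empty. They contain no letter $E$ from their first difference on. So the sets $S_\bi S_E(K)$ are pairwise disjoint.

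The attractor of these maps is contained in $K$, and by \cite{Hut} its dimension $s_N$ satisfies $\bigl(\sum_er_e^{s_N}\bigr)^NB^{-s_N}=1$. Since $0\le s_N\le s$, we get $\sum_er_e^{s_N}\to1$. Hence $s_N\to s$. \vse

\noindent{\bf Proof of Theorem \ref{main}: } Since $\dim_HK=s<1$, the set $K$ is totally disconnected. So Lemmas \ref{onept} and \ref{dim} give statement 1. Lemmas \ref{fin} and \ref{inf} and Theorem \ref{bgs} give statements 2 and 3, except for the Assouad dimension.

For this we use a theorem of Fraser, Henderson, Olson and Robinson \cite{FHOR}. It says that a self-similar set in $\rr^d$ which is not contained in a hyperplane has Assouad dimension equal to its Hausdorff dimension if WSP holds, and at least $1$ otherwise. It applies here, because OSC implies WSP and the points $z_p,z_q,S_E(z_p)\in K$ are not collinear. \vse

\noindent{\bf Proof of Corollary \ref{compl}: } By Theorem \ref{bgs}, OSC means that there is $N\in\mathbb N$ such that, for all $\bi,\bj$ with $i_1\ne j_1$, some coefficient of $S_\bi^{-1}S_\bj-\Id$ has absolute value at least $1/N$. For rational systems this is a $\Sigma^0_2$ condition.

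Theorem \ref{main} reduces the set $\{n:W_n\mbox{ is finite}\}$ to this condition when $d=2$. For $d>2$ extend the homotheties to $\rr^d$. This changes neither $K$ nor $s$, so by Theorem \ref{bgs} it does not affect OSC. \vse

\subsection{Post-critically finite systems on the line.}

\noindent{\bf Proof of Theorem \ref{line}: } Post-critical finiteness excludes an equality $S_\bi=S_\bj$ with $i_1\ne j_1$. It also excludes a one-point attractor, so $J$ is a nondegenerate interval.

Call $(\bi,\ba,\bj,\bb)$ a {\em contact} if it satisfies condition 1 of the theorem. Call a contact {\em bad} if it also satisfies condition 2, and {\em balanced} if $r_\ba=r_\bb$. For any contact, $S_\bi S_\ba S_\bi^{-1}$ and $S_\bj S_\bb S_\bj^{-1}$ are homotheties with ratios $r_\ba$ and $r_\bb$ and with the common centre $S_\bi(x_\ba)$. Consider the following property.

\smallskip

\noindent$(*_N)$\quad For any multiindices $\bi',\bj'$ of length $N$ with different first letters, either $S_{\bi'}(J)$ and $S_{\bj'}(J)$ have no common interior points, or $\bi'$ begins with $\bi\ba$ and $\bj'$ begins with $\bj\bb$ for some balanced contact.

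\smallskip

We prove three implications, which together give the criterion.

\smallskip

{\em If OSC holds, then there is no bad contact.} This is the mechanism of \cite{KT}. Let $O$ be the open set, and suppose that $(\bi,\ba,\bj,\bb)$ is a bad contact. After a change of coordinates we may assume that $S_\bi(x_\ba)=0$ and that both $K_\bi$ and $K_\bj$ contain positive points. Since $K\subset\overline O$, the sets $S_\bi(O)$ and $S_\bj(O)$ contain open intervals $U,U'\subset(0,\infty)$. For all $\mu,\mu'\in\mathbb N$,
$$r_\ba^\mu U\subset S_\bi S_\ba^\mu(O)\subset S_{i_1}(O),\qquad r_\bb^{\mu'}U'\subset S_{j_1}(O).$$
The numbers $r_\ba^\mu/r_\bb^{\mu'}$ are dense in $(0,\infty)$, so two of these intervals intersect. This is a contradiction.

\smallskip

{\em If there is no bad contact, then $(*_N)$ holds for some $N$.} If a pair $\bi',\bj'$ violates $(*_N)$, then its prefixes of each length $N'<N$ violate $(*_{N'})$. So if $(*_N)$ fails for all $N$, K\"onig's lemma gives sequences $\omega,\omega'$ with different first letters whose prefixes of every length form a violating pair.

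These sequences are addresses of the same point, so they are eventually periodic. We can write $\omega=\bi\ba^\infty$ and $\omega'=\bj\bb^\infty$, where $(\bi,\ba,\bj,\bb)$ is a contact. The intervals $S_\bi(J)$ and $S_\bj(J)$ have common interior points. The contact is not bad, so $\log r_\ba/\log r_\bb\in\mathbb Q$. Replacing $\ba$ and $\bb$ by suitable powers, we make it balanced. Then long prefixes of $\omega,\omega'$ do not form a violating pair, which is a contradiction.

\smallskip

{\em If $(*_N)$ holds, then OSC holds.} Otherwise, by Theorem \ref{bgs}, there are maps $g_n=S_{\bi_n}^{-1}S_{\bj_n}\to\Id$, where $\bi_n$ and $\bj_n$ have different first letters. Choose for each $g_n$ such a representation of the least total length. Since $g_n\ne\Id$ and the ratio of $g_n$ tends to $1$, both lengths tend to infinity.

For large $n$ the intervals $J$ and $g_n(J)$ have common interior points. So $(*_N)$ gives $\bi_n=\bi\ba{\bf c}$ and $\bj_n=\bj\bb{\bf d}$ with a balanced contact. For this contact $S_\bi S_\ba S_\bi^{-1}=S_\bj S_\bb S_\bj^{-1}$. Therefore $g_n=S_{\bi{\bf c}}^{-1}S_{\bj{\bf d}}$, and this representation is shorter. This is a contradiction.

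\smallskip

{\em The algorithm.} Let the coefficients be rational. Each endpoint of $J$ is the image of an endpoint under some $S_i$. So the endpoints are among the points $x_i$, $x_{ij}$, $S_i(x_j)$ of $K$, and they can be computed. Whether $\log r_\ba/\log r_\bb$ is rational is decided by prime factorization. For $N=1,2,\dots$ we can therefore test $(*_N)$ and search for a bad contact among multiindices of length at most $N$. By the three implications, the first test eventually succeeds if and only if OSC holds, and the second if and only if OSC fails. \vse

\begin{thebibliography}{99}

\bibitem{BG} C.~Bandt, S.~Graf, Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, Proc. Amer. Math. Soc. 114 (1992), 995--1001.

\bibitem{BM} C.~Bandt, D.~Mekhontsev, New relatives of the Sierpinski gasket, arXiv:1801.08325.

\bibitem{BR} C.~Bandt, H.~Rao, Topology and separation of self-similar fractals in the plane, Nonlinearity 20 (2007), 1463--1474.

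\bibitem{DL} Q.-R.~Deng, K.-S.~Lau, Open set condition and post-critically finite self-similar sets, Nonlinearity 21 (2008), 1227--1232.

\bibitem{Dube} S.~Dube, Undecidable problems in fractal geometry, Complex Systems 7 (1993), 423--444.

\bibitem{FHOR} J.~M.~Fraser, A.~M.~Henderson, E.~J.~Olson, J.~C.~Robinson, On the Assouad dimension of self-similar sets with overlaps, Adv. Math. 273 (2015), 188--214.

\bibitem{HS} P.~Hieronymi, C.~Schulz, A strong version of Cobham's theorem, Proc. 54th ACM Symposium on Theory of Computing, 2022.

\bibitem{Hut} J.~Hutchinson, Fractals and self-similarity, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{JK} T.~Jolivet, J.~Kari, Undecidable properties of self-affine sets and multi-tape automata, arXiv:1401.0705.

\bibitem{KT} K.~Kamalutdinov, A.~Tetenov, Even unique intersection point can break OSC: an example, arXiv:1809.08595.

\bibitem{LGWX} H.~Li, Q.-L.~Guo, Q.~Wang, L.-F.~Xi, Algorithms to test open set condition for self-similar set related to P.V. numbers, arXiv:1405.0781.

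\bibitem{QSDL} T.~Quartz, I.~O.~Shevchenko, H.~De Sterck, J.~Liu, Mortality is undecidable for $2\times2$ integer matrices, arXiv:2611.06562.

\bibitem{Schief} A.~Schief, Separation properties for self-similar sets, Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem{Soare} R.~I.~Soare, Recursively Enumerable Sets and Degrees, Springer, 1987.

\bibitem{TKV} A.~Tetenov, K.~Kamalutdinov, D.~Vaulin, Self-similar Jordan arcs which do not satisfy OSC, arXiv:1512.00290.

\bibitem{Zer} M.~P.~W.~Zerner, Weak separation properties for self-similar sets, Proc. Amer. Math. Soc. 124 (1996), 3529--3539.

\end{thebibliography}

\end{document}
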